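\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact noise correlations of a 1D Bose gas released from an array, at any repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the far-field density correlations of bosons with contact repulsion that expand in one dimension from an array of separated wavepackets. The result is exact for every coupling and every particle number. The Hanbury Brown and Twiss amplitude of two sites is an average of the scattering phases of the atoms between them, and its generating function is an explicit continued fraction. The known Fano lineshape is the first approximant of this fraction. We prove that in an infinite array every peak but the central one has a finite width. At weak coupling we sum the fraction in closed form and find an infinite mixture of Lorentzians. Correlations of higher order follow from the same transfer matrix.
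\end{abstract}

\maketitle

Identical particles from independent sources arrive at a pair of detectors with correlations that reveal their statistics. This is the Hanbury Brown and Twiss (HBT) effect \cite{hbt}. For atoms released from an optical lattice it produces a comb of sharp peaks in the noise of an absorption image \cite{altman,folling}. If the atoms expand along a line, however, two of them cannot be exchanged without colliding with each other and with every atom in between.

Lamacraft \cite{lamacraft} showed that these collisions turn the peaks into Fano resonances. His calculation keeps the leading order in $e^{-2c\Delta}$, where $c$ is the coupling and $\Delta$ the lattice spacing, and evaluates one diagram of the next order. Iyer and Andrei \cite{iyer} gave a finite-$N$ formula, which sums the same geometric series (see also Ref.~\cite{guan}). Later studies of this initial state obtained the mean rapidity density \cite{goldstein} and expressed the Loschmidt amplitude as a sum over permutations \cite{rylands}. To our knowledge the noise correlations have remained unknown outside the regime $e^{-2c\Delta}\ll1$. In this Letter we find them for all $c>0$.

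With $\hbar=m=1$, the Hamiltonian \cite{lieb} and its two-body scattering matrix are
\begin{equation}
H=-\frac12\sum_{i=1}^N\frac{\partial^2}{\partial x_i^2}+c\sum_{i<j}\delta(x_i-x_j),\qquad S(k)=\frac{k+ic}{k-ic}.
\end{equation}
Initially there is one atom in each of $N$ smooth normalized wavepackets $\varphi_a$, supported in disjoint bounded intervals $I_1<\dots<I_N$. The regular array has $\varphi_a(y)=\varphi(y-a\Delta)$ and $I_a=[a\Delta,a\Delta+L]$ with $L<\Delta$. Disjointness makes precise the neglect of overlaps in Refs.~\cite{lamacraft,iyer}. By unitarity, cutting off the tails of Gaussian packets changes any probability by at most twice the norm of the change in the initial state.

We write $\hat\varphi(k)=(2\pi)^{-1/2}\int e^{-iky}\varphi(y)\,dy$, and $F^*(k)=\overline{F(\bar k)}$ for any analytic $F$. The momentum distribution of one packet extends to the entire function $g=\hat\varphi\hat\varphi^*$. We split it as $2\pi g=h_++h_-$, with
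\begin{equation}\label{h}
h_\pm(k)=\int_0^\infty dy\int dq\,g(q)\,e^{\pm i(k-q)y}.
\end{equation}
The inner integral vanishes for $y>L$, so $h_\pm$ are entire and $|h_\pm(k)|\le Le^{L|{\rm Im}\,k|}$. Finally, $\rho_r(\xi_1,\dots,\xi_r)$ is the $t\to\infty$ density of ordered $r$-tuples of distinct atoms in the variables $\xi=x/t$, and $\langle\cdots\rangle_j$ is the average over the asymptotic velocities $k_1,\dots,k_j$ of an array of $j$ sites.

Our main result is that for the regular array, for every $c>0$ and every $N\ge2$,
\begin{align}
\rho_2(\xi_1,\xi_2)&=g(\xi_1)g(\xi_2)\Big[N(N-1)+2\,{\rm Re}\Big(S(\xi_2-\xi_1)\sum_{j=0}^{N-2}(N-1-j)\,z^{j+1}Z_j\Big)\Big],\label{main}\\
Z_j&=\Big\langle\prod_{l=1}^jS(k_l-\xi_1)S(\xi_2-k_l)\Big\rangle_j,\qquad z=e^{i\Delta(\xi_1-\xi_2)},\label{Zj}
\end{align}
and that the $Z_j$ are generated by the continued fraction
\begin{equation}\label{cf}
\mathcal H(s)\equiv\sum_{j\ge0}(sz)^{j+1}Z_j=
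\cfrac{1}{(s\tau_1)^{-1}-B_1-\cfrac{\beta_1}{(s\tau_2)^{-1}-B_2-\cfrac{\beta_2}{(s\tau_3)^{-1}-B_3-\cdots}}}\,.
\end{equation}
Its coefficients are
\begin{align}
\tau_n&=z^ne^{-c\Delta n(n-1)},\qquad
\beta_n=[2\pi c\,n(n+1)]^2\,r_n\tilde r_n\,g(\lambda_n)g(\nu_n),\label{beta}\\
B_n&=1-c\,n(n+1)\,r_n\,[h_+(\lambda_n)+h_-(\nu_n)]-c\,n(n-1)\,\tilde r_{n-1}\,[h_-(\lambda_{n-1})+h_+(\nu_{n-1})],\label{B}
\end{align}
where the last term is absent for $n=1$, and
\begin{equation}
\lambda_n=\xi_1+inc,\quad \nu_n=\xi_2-inc,\quad d_n=\xi_1-\xi_2+inc,\quad
r_n=\frac{d_{n-1}d_n}{d_{2n-1}d_{2n}},\quad \tilde r_n=\frac{d_{n-1}d_n}{d_{2n}d_{2n+1}}.
\end{equation}
The earlier formulas \cite{lamacraft,iyer} correspond to dropping $\beta_1$, so that $Z_j$ becomes $B_1^j$. This is exact for $N\le3$ but in general not beyond.

We shall also prove two consequences. First, for $\xi_1\ne\xi_2$ the $Z_j$ decay exponentially in $j$, locally uniformly in $(\xi_1,\xi_2)$. The fraction converges at $s=1$, and
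\begin{equation}\label{large}
\rho_2=N(N-1)\,g(\xi_1)g(\xi_2)\Big[1+\frac2N{\rm Re}\big(S(\xi_2-\xi_1)\mathcal H(1)\big)+O(N^{-2})\Big],
\end{equation}
with $\mathcal H(1)$ finite and continuous. Thus no $\delta$-function peak survives off the diagonal at any $0<c<\infty$. On the diagonal $Z_j=1$, and Eq.~\eqref{main} vanishes identically.

Second, the fraction can be summed at weak coupling, where all its levels contribute at the same order. Approach a point on the $m^{\rm th}$ peak, $m\ne0$, with $\xi_1-\xi_2=2\pi m/\Delta+c\omega$ and $\omega$ fixed. Suppose that the occupation numbers $\kappa_i=2\pi g(\xi_i)/\Delta$ are nonzero at that point, and put
\begin{equation}
\Lambda=1+\kappa_1+\kappa_2,\quad D=\sqrt{\Lambda^2-4\kappa_1\kappa_2},\quad \theta=\frac{\Lambda-D}{\Lambda+D},\quad
\Omega=\omega-\frac2\Delta{\rm Im}\,[h_+(\xi_1)-h_+(\xi_2)].
\end{equation}
Then $D>1$ and
\begin{equation}\label{weak}
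\lim_{c\to0}c\Delta\,\mathcal H(1)=(1-\theta)^2\sum_{l\ge1}\frac{l\,\theta^{l-1}}{lD-1-i\Omega}.
\end{equation}

The calculation rests on the spectral theory of $H$ \cite{gaudin,heckman,tracy}, which we use in the following form. Let
\begin{equation}
f(k)=\frac{k-ic}{k},\qquad \frac{f(-k)}{f(k)}=S(k),\qquad \mu(k)=\prod_{a\ne b}\frac1{f(k_a-k_b)}.
\end{equation}
A bosonic state is a function $\psi$ on the sector $x_1<\dots<x_N$. For $c>0$ the Bethe transform
\begin{equation}\label{transform}
F(k)=\sum_{\sigma\in\mathcal S_N}\prod_{a<b}f(k_{\sigma(a)}-k_{\sigma(b)})\int_{x_1<\dots<x_N}\frac{d^Nx}{(2\pi)^{N/2}}\,e^{-i\sum_ak_{\sigma(a)}x_a}\psi(x)
\end{equation}
is unitary onto the symmetric functions with norm $\|F\|^2=\frac1{N!}\int\mu|F|^2d^Nk$. It turns $H$ into multiplication by $\frac12\sum k_a^2$, and its inverse is
\begin{equation}\label{inverse}
\psi(x)=\int\frac{d^Nk}{(2\pi)^{N/2}}\,\frac{F(k)\,e^{i\sum_ak_ax_a}}{\prod_{a<b}f(k_a-k_b)}.
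\end{equation}
Equation~\eqref{inverse} shows that within the sector $\psi$ evolves as a free wave with Fourier transform $F/\prod f$. The law of $x/t$ therefore converges in total variation to $\mu|F|^2/N!$ \cite{reed}. This is the familiar identification of asymptotic velocities with rapidities \cite{jukic}.

It is convenient to abbreviate products over sets, as in $f(k-P)=\prod_{p\in P}f(k-p)$, and to use the shuffle product \cite{feigin}
\begin{equation}\label{shuffle}
(F*F')(k)=\sum_JF(k_J)\,F'(k_{J^c})\,f(k_J-k_{J^c}).
\end{equation}
Here $J$ runs over the subsets of indices of the appropriate size. The product is associative. By Eq.~\eqref{transform}, if the atoms of one state all lie to the left of those of another, their tensor product has transform $F*F'$. Our initial state is thus $\Phi_N=\hat\varphi_1*\dots*\hat\varphi_N$.

The poles of $f$ cancel in pairs in Eq.~\eqref{shuffle}. By Cauchy's estimate, a shuffle product then inherits the Paley--Wiener bounds of its factors in each variable. Since the packets are smooth, this justifies all the contour closings below.

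We need a version of the Golden Rule of Ref.~\cite{lamacraft}. Let $u_a=w_a\hat\varphi_a$ with $w_a$ rational, and let $\psi$ be the wavefunction of $u_1*\dots*u_M$.

\emph{(i) If all $w_a$ are bounded in the closed lower half plane, $\psi$ vanishes for $x_1<\min I_1$. If all are bounded in the closed upper half plane, $\psi$ vanishes for $x_M>\max I_M$.}

\emph{(ii) In the first case, whenever $x_a<\min I_{a+1}$, $\psi$ is the product of the wavefunctions of $u_1*\dots*u_a$ and $u_{a+1}*\dots*u_M$.}

For (i), close the $k_1$ contour of Eq.~\eqref{inverse} downward, or the $k_M$ contour upward. No pole is enclosed. For (ii), expand the product of the two blocks by Eq.~\eqref{shuffle}. In the term $J=\{1,\dots,a\}$ the factors linking the blocks cancel, which gives the stated product. In any other term let $j\le a$ be the least index not in $J$. The factors linking $k_j$ to $k_i$ cancel for $i<j$. For $i>j$ they equal $S(k_j-k_i)$ or $1/f(k_j-k_i)$, with poles at $k_j=k_i+ic$. Since $k_j$ is an argument of the right block and $x_j<\min I_{a+1}$, its contour can be closed downward, and the term vanishes.

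We can now prove Eq.~\eqref{main}. Let $W_\xi$ be multiplication by $\prod_lS(k_l-\xi)$. For real $\xi$ it is unitary, and $W_\xi(F*F')=W_\xi F*W_\xi F'$. By (i), $W_\xi$ moves atoms only to the right and $W_\xi^{-1}$ only to the left. Separating two variables from $\mu$ gives $\rho_2=\|V\|^2$, where
\begin{equation}
V(k)=\frac{\Phi_N(\xi_1,\xi_2,k)}{f(\xi_2-\xi_1)f(k-\xi_1)f(k-\xi_2)}
\end{equation}
is a state of $N-2$ atoms. Sort the terms of $\Phi_N$ by the sites $a<b$ that receive $\xi_1$ and $\xi_2$:
\begin{align}
V&=\sum_{a<b}\Big[S(\xi_2-\xi_1)\hat\varphi_a(\xi_1)\hat\varphi_b(\xi_2)V^1_{ab}+\hat\varphi_a(\xi_2)\hat\varphi_b(\xi_1)V^2_{ab}\Big],\\
V^i_{ab}&=\Phi_{<a}*W_{\xi_i}\Phi_{(a,b)}*W_{\xi_1}W_{\xi_2}\Phi_{>b}.
\end{align}
Here $\Phi_{<a}$, $\Phi_{(a,b)}$ and $\Phi_{>b}$ are the states of the sites before, between and after $a$ and $b$.

By (i), $V^i_{ab}$ has $I_1,\dots,I_{a-1}$ occupied and $I_a$ empty. Terms with different $a$ are therefore orthogonal. For equal $a$, remove the common tensor factor $\Phi_{<a}$ and apply the unitary $(W_{\xi_1}W_{\xi_2})^{-1}$. The resulting state has $I_{b+1},\dots,I_N$ occupied and $I_b$ empty, so terms with different $b$ are orthogonal too. For equal $a$ and $b$ the factor $\Phi_{>b}$ also drops out. Hence, for arbitrary packets,
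\begin{align}\label{general}
\rho_2={}&\sum_{a\ne b}|\hat\varphi_a(\xi_1)\hat\varphi_b(\xi_2)|^2\nonumber\\
&+2\,{\rm Re}\sum_{a<b}S(\xi_2-\xi_1)\,\hat\varphi_a(\xi_1)\hat\varphi_a^*(\xi_2)\hat\varphi_b(\xi_2)\hat\varphi_b^*(\xi_1)\,
\big\langle W_{\xi_2}\Phi_{(a,b)}\big|W_{\xi_1}\Phi_{(a,b)}\big\rangle .
\end{align}
For the regular array the overlap is $Z_{b-a-1}$ and $\hat\varphi_a(k)=e^{-ika\Delta}\hat\varphi(k)$, which gives Eq.~\eqref{main}.

To evaluate $Z_j$ we compute the more general average $\langle\prod_lw(k_l)\rangle_M$, again for arbitrary packets. Let $w$ be rational and bounded at infinity. Assume that its poles are simple and nonreal, and that no two in the same half plane differ by an integer multiple of $ic$. For sets $P$ and $Q$ of $n$ points in the upper and lower half planes respectively, define
\begin{equation}\label{ZPQ}
\mathcal Z_M(P,Q)=\frac1{(M-n)!}\int d^{M-n}k\;\mu(k)\,\Phi_M(P,k)\,\Phi_M^*(Q,k)\prod_l\frac{w(k_l)}{f(k_l-P)f(Q-k_l)}.
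\end{equation}
Set $\mathcal Z_M=0$ for $n>M$ and $\mathcal Z_0(\emptyset,\emptyset)=1$. The average we want is $\mathcal Z_M(\emptyset,\emptyset)$. We claim that
\begin{equation}\label{transfer}
\mathcal Z_M=\big(\mathsf d+\mathsf a\bar{\mathsf a}+\mathsf a\mathsf b+\bar{\mathsf a}\bar{\mathsf b}+\mathsf b\bar{\mathsf b}\big)\mathcal Z_{M-1},
\end{equation}
where the operators act on functions of $(P,Q)$ by
\begin{align}
(\mathsf d\mathcal Z)(P,Q)&=\mathcal Z(P,Q)\int dv\,|\hat\varphi_M(v)|^2\,w(v)\,S(v-P)S(Q-v),\nonumber\\
(\mathsf a\mathcal Z)(P,Q)&=\sum_{p\in P}\hat\varphi_M(p)\,f\big((P\setminus p)-p\big)\,\mathcal Z(P\setminus p,Q),\nonumber\\
(\bar{\mathsf a}\mathcal Z)(P,Q)&=\sum_{q\in Q}\hat\varphi^*_M(q)\,f\big(q-(Q\setminus q)\big)\,\mathcal Z(P,Q\setminus q),\label{ops}\\
(\mathsf b\mathcal Z)(P,Q)&=2\pi i\sum_{{\rm Im}\,p>0}\Big[\mathop{\rm Res}_{v=p}\frac{w(v)}{f(v-P)}\Big]\hat\varphi_M^*(p)\,S(Q-p)\,\mathcal Z(P\cup p,Q),\nonumber\\
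(\bar{\mathsf b}\mathcal Z)(P,Q)&=-2\pi i\sum_{{\rm Im}\,q<0}\Big[\mathop{\rm Res}_{v=q}\frac{w(v)}{f(Q-v)}\Big]\hat\varphi_M(q)\,S(q-P)\,\mathcal Z(P,Q\cup q).\nonumber
\end{align}
Starting from empty sets, $P$ is always a union of strings $\alpha,\alpha+ic,\dots$ rooted at the upper poles $\alpha$ of $w$. Indeed, $1/f(v-P)$ telescopes and moves each pole to the first vacant place of its string, so the poles stay simple. Also, only the last member of a string can be removed, because $f(ic)=0$. Likewise $Q$ consists of strings descending from the lower poles. Residues along strings are a standard device for this model \cite{heckman,bcps}.

To verify Eq.~\eqref{transfer}, expand both factors in Eq.~\eqref{ZPQ} according to the argument given to the last packet:
\begin{align}
\Phi_M(X)&=\sum_{v\in X}\hat\varphi_M(v)f\big((X\setminus v)-v\big)\Phi_{M-1}(X\setminus v),\nonumber\\
\Phi^*_M(X)&=\sum_{v\in X}\hat\varphi^*_M(v)f\big(v-(X\setminus v)\big)\Phi^*_{M-1}(X\setminus v).
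\end{align}
The double zeros of $\mu$ make each term of the product integrable. There are five cases, and in each the number of choices of integration variables supplies the correct factorial.

If the chosen arguments are $p\in P$ and $q\in Q$, the new factors $f(k-p)f(q-k)$ cancel those in the denominator of Eq.~\eqref{ZPQ}. This gives $\mathsf a\bar{\mathsf a}$. If both are the same integration variable $v$, the new factors remove $v$ from $\mu$ and its integral separates. This gives $\mathsf d$.

If they are $p\in P$ and an integration variable $v$, put $P'=P\setminus p$ and let $k$ denote the other variables. The dependence on $v$ is
\begin{equation}\label{vdep}
\hat\varphi_M^*(v)\,\Phi_{M-1}(P',v,k)\,\frac{w(v)}{f(v-P')}\,\frac{S(Q-v)}{f(k-v)}.
\end{equation}
The product of the first two factors decays in the upper half plane, since $I_M$ lies to the right of the other intervals. The last fraction has poles only in the lower half plane. Closing upward therefore gives $\mathsf a\mathsf b$. If instead the arguments are an integration variable $v'$ and $q\in Q$, then with $Q'=Q\setminus q$ the dependence on $v'$ is
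\begin{equation}\label{vdep2}
\hat\varphi_M(v')\,\Phi^*_{M-1}(Q',v',k)\,\frac{w(v')}{f(Q'-v')}\,\frac{S(v'-P)}{f(v'-k)}.
\end{equation}
Closing downward gives $\bar{\mathsf a}\bar{\mathsf b}$.

Finally, two distinct integration variables give the product of Eqs.~\eqref{vdep} and \eqref{vdep2}, with $P'=P$ and $Q'=Q$, times $S(v'-v)$. The pole of this last factor is not enclosed when we close $v$ upward and then $v'$ downward. The result is $\mathsf b\bar{\mathsf b}$, and Eq.~\eqref{transfer} follows.

This recursion determines the correlations of every order. Take $w(k)=1+\sum_{i=1}^r\epsilon_i/(k-\alpha_i)$. The coefficient of $\epsilon_1\cdots\epsilon_r$ in $\mathcal Z_N(\emptyset,\emptyset)$ is $\int\rho_r(k)\prod_i(k_i-\alpha_i)^{-1}d^rk$, whose jumps across the real axes give $\rho_r$. A double sum over $N!$ permutations is thus replaced by a product of $N$ explicit matrices of dimension $O(N^{r-1})$.

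For Eq.~\eqref{Zj} we take $w(k)=S(k-\xi_1)S(\xi_2-k)$, with poles at $\lambda_1$ and $\nu_1$. The sets are $P=\{\lambda_1,\dots,\lambda_{n-1}\}$ and $Q=\{\nu_1,\dots,\nu_{n'-1}\}$, which we label by $(n,n')$. The products of scattering matrices telescope:
\begin{align}
\Sigma_n(k)&\equiv\prod_{l=0}^{n-1}S(k-\lambda_l)=\frac{(k-\lambda_{-1})(k-\lambda_0)}{(k-\lambda_{n-1})(k-\lambda_n)},\nonumber\\
\tilde\Sigma_n(k)&\equiv\prod_{l=0}^{n-1}S(\nu_l-k)=\frac{(k-\nu_{-1})(k-\nu_0)}{(k-\nu_{n-1})(k-\nu_n)}.
\end{align}
In particular $\tilde\Sigma_n(\lambda_n)=\Sigma_n(\nu_n)=r_n$ and $\tilde\Sigma_{n+1}(\lambda_n)=\Sigma_{n+1}(\nu_n)=\tilde r_n$. At $(n,n')$ each of the four sums in Eq.~\eqref{ops} has a single term, with weight
\begin{align}
\mathsf a&:\ (n-1)\hat\varphi_M(\lambda_{n-1}),&
\mathsf b&:\ -2\pi c(n+1)\hat\varphi_M^*(\lambda_n)\tilde\Sigma_{n'}(\lambda_n),\nonumber\\
\bar{\mathsf a}&:\ (n'-1)\hat\varphi^*_M(\nu_{n'-1}),&
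\bar{\mathsf b}&:\ -2\pi c(n'+1)\hat\varphi_M(\nu_{n'})\Sigma_n(\nu_{n'}).
\end{align}
The transfer matrix is therefore tridiagonal in the level $n=n'$. Its diagonal element is
\begin{equation}\label{diag}
\int dv\,g(v)\Sigma_n(v)\tilde\Sigma_n(v)-2\pi c\,n(n-1)\,\tilde r_{n-1}\,[g(\lambda_{n-1})+g(\nu_{n-1})].
\end{equation}
The integral is done by partial fractions,
\begin{equation}
\Sigma_n\tilde\Sigma_n=1+c\,n(n+1)r_n\Big[\frac i{v-\lambda_n}-\frac i{v-\nu_n}\Big]-c\,n(n-1)\tilde r_{n-1}\Big[\frac i{v-\lambda_{n-1}}-\frac i{v-\nu_{n-1}}\Big].
\end{equation}
By Eq.~\eqref{h}, each bracket integrates against $g$ to $-h_+(\lambda)-h_-(\nu)$ at the corresponding points. Using $2\pi g=h_++h_-$ then turns Eq.~\eqref{diag} into $B_n$.

It follows that $Z_j$ is a sum over paths of $j$ steps on the levels $n\ge1$, starting and ending at $n=1$. A step $n\to n+1$ at site $b$ is paired with a return at a site $a<b$, and together they have weight $\beta_n(ze^{-2nc\Delta})^{b-a}$. Distribute the last factor over the $b-a$ bonds between the two sites, and include one more $z$ for each of the $j+1$ bonds of the path, counting those at its ends. A bond at level $n$ then has weight $z\prod_{l=1}^{n-1}ze^{-2lc\Delta}=\tau_n$. Cutting paths at their returns to the lowest level, as in Flajolet's theory \cite{flajolet}, gives $\mathcal H=\mathcal H_1$ with
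\begin{equation}\label{tails}
\mathcal H_n^{-1}=(s\tau_n)^{-1}-B_n-\beta_n\mathcal H_{n+1}.
\end{equation}
This proves Eq.~\eqref{cf} as a power series in $s$.

As a check, insert the Gaussian $g(k)=(\ell/\sqrt\pi)e^{-\ell^2k^2}$, neglecting overlaps as in Ref.~\cite{lamacraft}. Then $h_\pm(k)=\sqrt\pi\,\ell\,e^{-\ell^2k^2}{\rm erfc}(\mp i\ell k)$, and $B_1$ is the function $\zeta$ of that work. The path $1\to2\to1$ contributes $g(\xi_1)g(\xi_2)S(\xi_2-\xi_1)\tau_1^2\tau_2\beta_1$. This reproduces the single diagram of order $e^{-2c\Delta}$ evaluated there, including its prefactor $16c^2\ell^4$. In general a path reaching level $n+1$ carries at least the factor $e^{-2c\Delta(1^2+\dots+n^2)}$.

We next prove that $Z_j$ decays. Let $\psi_j^\xi$ be the wavefunction of $W_\xi\Phi_j$, so that $Z_j=\langle\psi_j^{\xi_2}|\psi_j^{\xi_1}\rangle$. Say that a \emph{renewal} occurs at $a$ if $x_a<(a+1)\Delta$, meaning that none of the first $a$ atoms has reached the next site. By (i) and (ii), on this event $\psi_j^\xi$ is the tensor product of $\psi_a^\xi$ with a translate of $\psi_{j-a}^\xi$. Sorting configurations by their first renewal gives
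\begin{equation}\label{renewal}
Z_j=\sum_{a=1}^jK_aZ_{j-a}+O_j.
\end{equation}
Here $K_a$ is the overlap $\langle\psi_a^{\xi_2}|\psi_a^{\xi_1}\rangle$ restricted to a first renewal at $a$, and $O_j$ is the overlap for $j$ sites restricted to no renewal. Let $p_a^\xi$ be the probability of a first renewal at $a$. By the factorization it is the same in every $\psi_j^\xi$ with $j\ge a$.

Renewals are frequent. Suppose that in $\psi_a^\xi$ exactly $n$ atoms lie beyond $y_*=a\Delta+L$. In Eq.~\eqref{inverse} close the contours of $k_a,\dots,k_{a-n+1}$ upward in turn. The first encloses only the pole $\xi+ic$. Its residue changes the factor $S(k-\xi)$ of each remaining variable to $(k-\xi+ic)/(k-\xi-2ic)$, so the second encloses only $\xi+2ic$, and so on. The dependence on these $n$ coordinates is therefore exactly
\begin{equation}
|\psi_a^\xi|^2\propto\exp\Big[-2c\sum_{l=1}^nl\,x_{a+1-l}\Big].
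\end{equation}
Condition on $n$ and on the positions of the other atoms, which fixes whether any renewal occurred before $a$. Count the gaps between the $n$ atoms from the right, the last being the distance to $y_*$. They are independent exponential variables with rates $c\,l(l+1)$. A renewal at $a$ is assured if, for every $l$, the $l^{\rm th}$ gap is less than $(\Delta-L)/(3l^{3/2})$. Whatever the value of $n$, this has probability at least
\begin{equation}
p_*=\prod_{l\ge1}\Big(1-e^{-c(\Delta-L)\sqrt l/3}\Big)>0.
\end{equation}
Hence $p_a^\xi\ge p_*(1-\sum_{i<a}p_i^\xi)$. By induction and the Cauchy--Schwarz inequality,
\begin{equation}\label{Kbound}
|O_j|\le(1-p_*)^j,\qquad |K_a|\le\tfrac12\big(p_a^{\xi_1}+p_a^{\xi_2}\big)\le(1-p_*)^{a-1}.
\end{equation}

For $\xi_1\ne\xi_2$ the inequality $|K_1|\le\frac12(p_1^{\xi_1}+p_1^{\xi_2})$ is strict. Otherwise $\psi_1^{\xi_1}-e^{i\phi}\psi_1^{\xi_2}$ would vanish on $y<2\Delta$ for some real $\phi$. Apply $(-i\partial_y-\xi_1-ic)(-i\partial_y-\xi_2-ic)$ to this difference. The result is a constant-coefficient differential operator acting on $\varphi_1$, so it vanishes on $y\ge2\Delta$ as well. Its Fourier transform then gives $S(k-\xi_1)\equiv e^{i\phi}S(k-\xi_2)$, which is false.

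Since $\sum_ap_a^\xi\le1$, we conclude that $\sum_a|K_a|<1$. By Eq.~\eqref{Kbound} there is an $s_0>1$ with $s_0(1-p_*)<1$ and $\sum_a|K_a|s_0^a<1$. It can be chosen locally uniformly, by continuity. Equation~\eqref{renewal} now gives $\sum_j|Z_j|s_0^j<\infty$, and Eq.~\eqref{large} follows from Eq.~\eqref{main}.

The fraction itself also converges. Worpitzky's theorem \cite{wall} states that a continued fraction with unit denominators converges uniformly over all choices of partial numerators of modulus at most $1/4$. Because $|r_n|,|\tilde r_n|\le1$, we have $B_n=O(n^2e^{ncL})$ and $\beta_n=O(n^4e^{2ncL})$. These are overwhelmed by $\tau_n^{-1}$, so the theorem applies to a sufficiently deep tail, uniformly for $|s|\le2$. The preceding levels are invertible M\"obius maps, unless some $\beta_n$ vanishes and the fraction terminates. The fraction thus converges to a meromorphic function of $s$. It has the Taylor series of $\mathcal H$, and so equals $\mathcal H(1)$ at $s=1$.

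It remains to derive Eq.~\eqref{weak}. Put $s=1$ and $Y_n=c\Delta n^2\mathcal H_n$. Equation~\eqref{tails} becomes $Y_n^{-1}=A_n-G_nY_{n+1}$, where at fixed $n$
\begin{equation}\label{limit}
A_n=\frac{\tau_n^{-1}-B_n}{c\Delta n^2}\to\Lambda-\frac\gamma n,\qquad
G_n=\frac{4\pi^2}{\Delta^2}r_n\tilde r_n\,g(\lambda_n)g(\nu_n)\to\kappa_1\kappa_2,\qquad \gamma=1+i\Omega.
\end{equation}
We have used $r_n,\tilde r_n\to1$, which requires $m\ne0$, and $h_-=\overline{h_+}$ on the real axis.

To take this limit level by level we need a uniform bound on the tails. Fix a small $\eta>0$ and a large $n_0$, and let $c$ be small enough. For $n_0\le n\le\eta/c$, the inequality $e^x\cos\phi-1\ge x\cos\phi-\phi^2/2$, valid for $x\ge0$ and $|\phi|\le\pi/2$, gives ${\rm Re}\,(\tau_n^{-1}-1)\ge\frac34c\Delta n^2$. In the same range
\[
\frac{1-B_n}{c\Delta n^2}=\kappa_1+\kappa_2+O(\eta+1/n_0),\qquad G_n=\kappa_1\kappa_2+O(\eta).
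\]
So ${\rm Re}\,A_n\ge\kappa_1+\kappa_2+\frac12$, which exceeds $2|G_{n-1}|^{1/2}$ and $2|G_n|^{1/2}$. For $n>\eta/c$ we have $|\tau_n^{-1}-1|/(c\Delta n^2)\ge\frac12e^{c\Delta n(n-1)/2}$. This dominates the rest of $A_n$, as well as $|G_{n-1}|^{1/2}$ and $|G_n|^{1/2}$, all of which are $O(e^{ncL})$. Thus $4|G_n|\le|A_nA_{n+1}|$ for all $n\ge n_0$, and Worpitzky's theorem justifies the limit.

The limiting fraction is associated with the recurrence
\begin{equation}\label{rec}
\chi_+R_{n-1}-\Big(\Lambda-\frac\gamma n\Big)R_n+\chi_-R_{n+1}=0,\qquad \chi_\pm=\tfrac12(\Lambda\pm D),
\end{equation}
through $Y_n=R_n/(\chi_+R_{n-1})$. A recurrence of this type appears in Berezinskii's theory of localization \cite{berezinskii}. One solution is
\begin{equation}
R_0=1,\qquad R_n=n\int_0^1v^{n-1}U(v)\,dv,\qquad U(v)=\Big(\frac{1-\theta v}{1-v}\Big)^{\gamma/D}.
\end{equation}
For ${\rm Re}\,\gamma<0$ this follows from $R_n=-\int_0^1v^nU'\,dv$ and $(1-v)(\chi_+-\chi_-v)U'=\gamma U$. It extends by analyticity to ${\rm Re}\,\gamma<D$, which includes ${\rm Re}\,\gamma=1$.

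The characteristic roots of Eq.~\eqref{rec} are $1$ and $1/\theta>1$, while $R_n=O(n)$. By Perron's theorem $R_n$ is the minimal solution, and by Pincherle's theorem the fraction converges to the ratio formed from the minimal solution \cite{gautschi}. Hence $Y_1=R_1/\chi_+$. Substituting $e^{Du}=(1-\theta v)/(1-v)$ gives
\begin{equation}
Y_1=(1-\theta)^2\int_0^\infty\frac{e^{(\gamma-D)u}\,du}{(1-\theta e^{-Du})^2},
\end{equation}
and expanding the denominator yields Eq.~\eqref{weak}.

Since $S(\xi_2-\xi_1)\to1$ in this limit, the peak is the real part of Eq.~\eqref{weak}. It is a mixture of Lorentzians with half widths $c(lD-1)$ in $\xi_1-\xi_2$, and with weights $(1-\theta)^2l\theta^{l-1}$ that sum to one. Extrapolating the Fano formula would instead give a single Lorentzian of half width $c(\kappa_1+\kappa_2)$. That value is the mean of the true half widths, and is strictly larger than the narrowest of them.

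To summarize, the far-field pair correlation of the released array is given at every repulsive coupling and particle number by Eqs.~\eqref{main} and \eqref{cf}. The broadening of the peaks is a property of the exact solution, whereas their Fano shape belongs to its first approximant and fails at weak coupling. Equations~\eqref{general} and \eqref{transfer} also cover irregular arrays, unequal packets and higher correlations. Our argument uses one atom per site, disjoint supports and $c>0$. It does not treat attractive interactions, for which bound states enter the spectral decomposition.

\end{document}
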